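# Counting similarity submodules in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake and Moody counted the similarity submodules of a few special modules in $\mathbb R^4$, and asked for a method that does not depend on quaternions. We prove an asymptotic formula, with explicit exponents and a power saving, for every finitely generated module in every Euclidean space. For quadratic lattices we determine exactly when the counting function is multiplicative. We also extend the exact formula of Baake and Moody to all maximal orders in totally definite quaternion algebras, and settle the two cases they postponed.

## 1. Introduction

A *module* is a finitely generated subgroup $L\subset\mathbb R^n$ that spans $\mathbb R^n$. It need not be discrete. A *similarity submodule* (SSM) is a subgroup $gL\subset L$ with $g\in\mathbb R_{>0}\mathrm O(n)$. Let $f_L(m)$ be the number of SSMs of index $m$, and put
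$$N_L(X)=\sum_{m\le X}f_L(m),\qquad F_L(s)=\sum_{m\ge1}f_L(m)m^{-s}.$$

### Previous results

Baake and Moody [BM] computed $F_L$, and the leading term of $N_L$, for $\mathbb Z^4$ and for three maximal quaternion orders of class number one: the Hurwitz ring $\mathbb J$, the icosian ring $\mathbb I$ and the cubian ring $\mathbb K$. Planar lattices were treated in [BSZ] and the lattice $A_4$ in [BHM]. The survey [BZ] covers these and further examples, all with $n\le4$. In higher dimensions, Conway, Rains and Sloane [CRS] studied which indices occur.

Two neighbouring theories are relevant.

* Sublattices defined by *local* conditions are counted by Euler products [HS, dSG]. Bhowmik and Tsuzuki [BT] recently counted all maximal sublattices of a maximal $\mathbb Z$-lattice in this way. Such counts do not separate global similarity classes.
* Rational points of bounded height on adjoint semisimple groups are counted in [STT, GMO]. For a rational lattice our problem is a height count on a projective similitude group, so that case of Corollary 2 is within reach of those works. The group of a general module is only reductive and may have a large centre. We borrow the spectral strategy of those papers, and one estimate from [GMO].

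### New results

Let $V=\mathbb QL$, and let $\Gamma\subset\mathrm{GL}_{\mathbb Q}(V)$ be the group of similarities preserving $V$. Let $G$ be the identity component of the Zariski closure of $\Gamma$. It is reductive (§2.1).

Let $\Lambda$ be the set of conjugacy classes of cocharacters of $G_{\overline{\mathbb Q}}$ whose weights on $V$ are all nonnegative. For a cocharacter $\lambda$, let $d(\lambda)$ be the sum of its weights on $V$, and $\ell(\lambda)$ the sum of its positive weights on $\operatorname{Lie}G$, both with multiplicity. Put
$$a=\max_{0\ne\lambda\in\Lambda}\frac{1+\ell(\lambda)}{d(\lambda)}.$$
Let $\Lambda_1$ be the finite set where the maximum is attained, and let $b$ be the number of Galois orbits in $\Lambda_1$.

**Theorem 1.** *For every module $L\subset\mathbb R^n$ there are $\delta>0$ and a polynomial $P$ of degree exactly $b-1$, with positive leading coefficient, such that*
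$$N_L(X)=X^aP(\log X)+O(X^{a-\delta}).$$

There is no hypothesis on dimension, rationality, maximality or class number.

Now let $K\subset\mathbb R$ be a totally real number field with ring of integers $\mathfrak o$. A *quadratic lattice* is a full $\mathfrak o$-lattice $L$ in a totally positive definite quadratic space $(V,Q)$ over $K$ of dimension $n\ge3$. It is a module in $V\otimes_K\mathbb R$, and $\Gamma$ is the similitude group $\mathrm{GO}(V)$. For even $n$ put $\Delta=(-1)^{n/2}\det V$.

**Corollary 2.** *For every quadratic lattice the exponents are as follows.*

| case | $a$ | $b$ |
|---|---|---|
| $n$ odd | $(n^2-2n+5)/(4n)$ | $1$ |
| $n$ even, $\Delta\notin K^{\times2}$ | $(n^2-2n+8)/(4n)$ | $1$ |
| $n$ even, $\Delta\in K^{\times2}$ | $(n^2-2n+8)/(4n)$ | $2$ |

Call a lattice $M\subset V$ *locally similar* to $L$ if $M_{\mathfrak p}\in\mathrm{GO}(V_{\mathfrak p})L_{\mathfrak p}$ for all $\mathfrak p$. Let $h(L)$ be the number of similarity classes of such lattices.

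**Theorem 3.** *For a quadratic lattice $L$, the function $f_L$ is multiplicative if and only if $h(L)=1$. For $K=\mathbb Q$ this happens for only finitely many similarity classes, all with $n\le10$. Among the irreducible root lattices and the lattices $\mathbb Z^n$, with $n\ge3$, it happens exactly for*
$$A_n\ (n\le7),\qquad D_n\ (n\le8),\qquad E_6,\ E_7,\ E_8,\qquad\mathbb Z^n\ (n\le8).$$

Section 5 gives the resulting Euler products. It also determines $P$ for every even unimodular lattice.

Next, let $\mathcal O$ be a maximal order in a totally definite quaternion algebra over $K$, with $Q=\operatorname{nrd}$. Let $C$ be the finite abelian group of two-sided fractional ideals modulo those of the form $x\mathcal O$. For a character $\omega$ of $C$ put
$$\zeta_\omega(s)=\sum_{I=x\mathfrak A\subset\mathcal O}\frac{\omega(\mathfrak A)}{[\mathcal O:I]^s},\qquad Z_\omega(s)=\sum_{\mathfrak A\subset\mathcal O}\frac{\omega(\mathfrak A)}{[\mathcal O:\mathfrak A]^s}.$$
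Here $\mathfrak A$ is always two-sided, and each nonzero right ideal $I$ of the indicated form is counted once.

**Theorem 4.** *For every such order, of any class number,*
$$F_{\mathcal O}(s)=\frac1{|C|}\sum_{\omega\in\widehat C}\frac{\zeta_\omega(s)^2}{Z_\omega(s)}.$$
*If $K=\mathbb Q$ and the algebra has discriminant $D$, then*
$$N_{\mathcal O}(X)\sim\frac{360\,|C|}{|\mathcal O^\times|^2\prod_{p\mid D}(p^2+1)}\,X\log X.$$

For $\mathbb J,\mathbb I,\mathbb K$ there is one term, and it is the formula of [BM]. Our last theorem treats the two modules postponed in [BM]. Put $\tau=(1+\sqrt5)/2$.

**Theorem 5.** *With $T=16^{-s}$,*
$$F_{\mathbb J[\tau]}(s)=\frac{1+40T-16T^2}{1+T}F_{\mathbb I}(s),\qquad F_{\mathbb Z[\tau]^4}(s)=\frac{1-6T+144T^2-64T^3}{1+T}F_{\mathbb I}(s).$$

We do not compute $\delta$, nor the Euler factor at $2$ for $A_7$, $D_8$ and $\mathbb Z^8$.

## 2. Proof of Theorem 1

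### 2.1 Reduction to orbits of a reductive group

Let $\pi:V\otimes\mathbb R\to\mathbb R^n$ be the natural surjection. The group $\Gamma$ preserves the quadratic form $|\pi(\cdot)|^2$ up to scalars, and so does its Zariski closure. A rational point of the closure therefore preserves $\ker\pi$ and induces a similarity of $\mathbb R^n$. Hence it lies in $\Gamma$, and $G(\mathbb Q)$ is a subgroup of finite index in $\Gamma$.

A unipotent similarity is trivial, and rational points are Zariski dense in a unipotent group. Thus $G$ is reductive. It contains the scalars, since $\mathbb Q^\times\subset\Gamma$.

The SSMs of $L$ are the members of the orbit $\Gamma L$ contained in $L$. This orbit is a finite disjoint union of $G(\mathbb Q)$-orbits. So it suffices to prove the following.

**Theorem 6.** *Let $G\subset\mathrm{GL}(V)$ be any connected reductive $\mathbb Q$-group containing the scalars, and define $a,b$ as above. Let $L,L'$ be full $\mathbb Z$-lattices in $V$. The number of $M\in G(\mathbb Q)L'$ with $M\subset L$ and $[L:M]\le X$ is $X^aP(\log X)+O(X^{a-\delta})$, with $P$ and $\delta$ as in Theorem 1.*

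Let $U=\prod_pU_p$ be the stabiliser of $L'$ in $G(\mathbb A_f)$. Fix embeddings $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$.

### 2.2 Quoted results

**(F1)** [PR, Ch. 5]. The set $\mathcal C=G(\mathbb Q)\backslash G(\mathbb A_f)/U$ is finite. Let $A_G$ be the identity component of the real points of the maximal split central torus. Then $Y=G(\mathbb Q)A_G\backslash G(\mathbb A)$ has a unique invariant probability measure.

**(F2)** [Ti, §3]. Outside a finite set $S$ of primes, $L_p=L'_p$, the group $U_p$ is hyperspecial, and its Hecke algebra is commutative. The double cosets are the sets $U_p\lambda(p)U_p$. Here $\lambda$ runs over the cocharacter classes fixed by $\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$, each represented over $\mathbb Z_p$. Uniformly in $p$ and $\lambda$,
$$\deg_p\lambda:=|U_p\lambda(p)U_p/U_p|=p^{\ell(\lambda)}\bigl(1+O(1/p)\bigr).$$

**(F3)** [Ti, §3]. For any $p$ there is a compact set $\Omega$ with $G(\mathbb Q_p)=\bigcup_\lambda\Omega\lambda(p)\Omega$, where $\lambda$ runs over the cocharacters of a maximal split torus. The set $\Omega\lambda(p)\Omega$ meets $O_p(p^{\ell(\lambda)})$ cosets of $U_p$.

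**(F4)** [PR, Ch. 6]. If $H$ is semisimple and simply connected, then $H^1(\mathbb Q_p,H)=1$ and $H^1(\mathbb Q,H)\to H^1(\mathbb R,H)$ is injective. Also, $G$ has a *$z$-extension* $G'\to G$: a central extension by an induced torus, with $G'$ having simply connected derived group [Ko]. It is surjective on rational and on adelic points.

**(F5)** [GMO, §1, "Automorphic bound"]. Let $H$ be simply connected and almost $\mathbb Q$-simple. Let $\psi\in L^2(H(\mathbb Q)\backslash H(\mathbb A))$ have mean zero and be right invariant under $H(\mathbb R)$ and a compact open subgroup of $H(\mathbb A_f)$. Then $k\mapsto\langle R(k)\psi,\psi\rangle$ belongs to $L^t(H(\mathbb A_f))$ for some $t=t(H)\in[1,\infty)$. Here $R$ is right translation. (The result is stated there for absolutely almost simple groups over number fields, and $H$ is a restriction of scalars of such a group. It rests on work of Oh and Clozel.)

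**(F6)** [PTZ, Theorem B]. Suppose a Dirichlet series $F$ with nonnegative coefficients converges for $\Re s>a>0$. Suppose it continues to $\Re s\ge a-\eta$, with a pole only at $a$ and polynomial growth in $|\Im s|$. Then its summatory function is $\operatorname{Res}_{s=a}(F(s)X^s/s)+O(X^{a-\delta})$ for some $\delta>0$.

### 2.3 The cone of cocharacters

Represent each class by a dominant cocharacter. Then $\Lambda$ is the set of lattice points in a rational polyhedral cone, so it is a finitely generated monoid. The functions $d$ and $\ell$ are additive on it. Moreover $d>0$ away from $0$, because $V$ is faithful.

It follows that the maximum defining $a$ is attained on a generator. The additive function $\epsilon=ad-\ell$ is at least $1$ on each nonzero generator. Hence $\Lambda_1=\{\epsilon=1\}$ is finite. Also there are $\kappa,\gamma>0$ such that $\epsilon\ge\kappa d$ on $\Lambda$ and $\epsilon\ge1+\gamma$ outside $\Lambda_1\cup\{0\}$.

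For $\sigma\ge a-\eta$ we have $\sigma d-\ell\ge(1-\eta/\kappa)\epsilon$. The number of $\lambda$ with $\epsilon(\lambda)\le x$ grows polynomially in $x$. So for all small $\eta>0$, uniformly in $p$,
$$\sum_{\lambda\in\Lambda\setminus(\Lambda_1\cup\{0\})}p^{\ell(\lambda)-\sigma d(\lambda)}\ll p^{-1-\eta}\qquad(\sigma\ge a-\eta).\tag{1}$$

### 2.4 Factorisation

Let $\mathcal A\subset L^2(Y)$ be the finite-dimensional space of functions on $\mathcal C$. For $\phi\in\mathcal A$ put
$$F(\phi,s)=\sum_{\substack{x\in G(\mathbb A_f)/U\\ xL'\subset L}}\phi(x)[L:xL']^{-s}.$$
The series we want is $F(\phi_0,s)$, where $\phi_0$ is the indicator function of $G(\mathbb Q)U$.

For $p\notin S$ and $g\in G(\mathbb Q_p)$, define
$$\mathsf T_g\phi(x)=\int_{U_p}\phi(xug)\,du.$$
Integrals over compact groups use probability measure. These operators commute, and $\mathsf T_g^*=\mathsf T_{g^{-1}}$. So $\mathcal A$ is a direct sum of joint eigenspaces $\mathcal A_\omega$. Write $\omega_p(\lambda)$ for the eigenvalue of $\mathsf T_{\lambda(p)}$ on $\mathcal A_\omega$. Then $|\omega_p(\lambda)|\le1$.

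For $p\notin S$, we have $\lambda(p)L_p\subset L_p$ exactly when $\lambda\in\Lambda$, and the index is then $p^{d(\lambda)}$. For $\phi\in\mathcal A_\omega$ we obtain
$$F(\phi,s)=F_S(\phi,s)\prod_{p\notin S}E_p(s),\qquad E_p(s)=\sum_\lambda\deg_p(\lambda)\,\omega_p(\lambda)\,p^{-sd(\lambda)}.\tag{2}$$
Here $\lambda$ runs over the members of $\Lambda$ fixed by the local Galois group, and $F_S$ is the part of $F$ with $x\in\prod_{p\in S}G(\mathbb Q_p)$.

*The series $F_S$ converges absolutely for $\Re s\ge a-\eta$.* To see this, fix $p\in S$ and use (F3). Suppose $x\in\Omega\lambda(p)\Omega$ and $xL'_p\subset L_p$. Then $\lambda(p)$ lies in a fixed bounded subset of $\operatorname{End}(V_p)$, so its weights are at least $-c$ for a fixed integer $c$. Also $[L_p:xL'_p]\asymp p^{d(\lambda)}$. Adding $c$ times the scalar cocharacter maps these $\lambda$ into $\Lambda$ with bounded fibres. It preserves $\ell$ and shifts $d$ by a constant. So the local sum is $\ll\sum_{\lambda\in\Lambda}p^{\ell(\lambda)-\sigma d(\lambda)}$, which is finite by (1).

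By (1) and (F2), the whole of (2) converges absolutely for $\Re s>a$.

### 2.5 The eigenvalues

Fix $\lambda\in\Lambda_1$, and let $E$ be the field of definition of this conjugacy class. The Galois conjugates of $\lambda$ fixed by the local Galois group at $p$ correspond to the embeddings $E\to\mathbb Q_p$. These correspond to the primes $\mathfrak p\mid p$ with $E_{\mathfrak p}=\mathbb Q_p$. Denote the conjugate belonging to $\mathfrak p$ by $\lambda_{\mathfrak p}$.

**Lemma 7.** *For each eigenspace $\mathcal A_\omega$ there are $\theta>0$ and a function $\chi$, either a ray class character of $E$ or zero, such that*
$$\omega_p(\lambda_{\mathfrak p})=\chi(\mathfrak p)+O(p^{-\theta}).$$

*Proof.* Let $H$ be an almost $\mathbb Q$-simple factor of the simply connected cover of $G^{\rm der}$, with natural map $\iota:H\to G$. The group $G$ acts on $H$ by conjugation. Call $H$ *active* if $\lambda$ acts nontrivially on it. This property depends only on the Galois orbit of $\lambda$.

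For a bounded continuous function $\phi$ on $Y$ put
$$P_H\phi(x)=\int_{H(\mathbb Q)\backslash H(\mathbb A)}\phi(\iota(h)x)\,dh,$$
using probability measure. Conjugation by $G(\mathbb Q)$ preserves that measure, so $P_H\phi$ is a function on $Y$. The operator $P_H$ is idempotent and commutes with right translations. It therefore preserves each $\mathcal A_\omega$. By the uniqueness in (F1), it also preserves integrals over $Y$.

**Case 1: some active $P_H$ kills a nonzero $\phi\in\mathcal A_\omega$.** We show that $\chi=0$ works.

For $k\in H(\mathbb A_f)$ put $c(k)=\langle R(\iota k)\phi,\phi\rangle$. The function $\psi_x(h)=\phi(\iota(h)x)$ has mean zero. Applying $P_H$ to the integrand defining $c(k)$ gives
$$c(k)=\int_Yc_x(k)\,dx,\qquad c_x(k)=\langle R(xkx^{-1})\psi_x,\psi_x\rangle.$$
Each $c_x$ is in $L^t(H(\mathbb A_f))$ by (F5). It does not depend on the real component of $x$, and $c_{\gamma xu}(k)=c_x(uku^{-1})$ for $\gamma\in G(\mathbb Q)$ and $u\in U$. So $\|c_x\|_t$ depends only on the class of $x$ in the finite set $\mathcal C$. By Minkowski's inequality, $c\in L^t$. Since $c$ is right invariant under the open subgroup $W=\iota^{-1}(U)=\prod W_p$,
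$$\sum_{k\in H(\mathbb A_f)/W}|c(k)|^t<\infty.\tag{3}$$

Let $g=\lambda_{\mathfrak p}(p)$. The vector $\mathsf T_g\phi$ is the orthogonal projection of $R(g)\phi$ onto the $U_p$-invariants. Its norm is at most that of the projection onto the $\iota(W_p)$-invariants. Hence
$$\|\mathsf T_g\phi\|^2\le\int_{W_p}c(g^{-1}wg)\,dw.$$
The right side is the average of $c$ over $m$ distinct cosets of $W$, where
$$m=[g^{-1}W_pg:g^{-1}W_pg\cap W_p].$$
By (3) and Hölder's inequality it is $O(m^{-1/t})$, uniformly in $p$.

Let $N\subset H_{\mathbb Q_p}$ be the unipotent subgroup on whose Lie algebra $\lambda_{\mathfrak p}$ has positive weights. It is nontrivial because $H$ is active. Put $N_0=N(\mathbb Q_p)\cap W_p$. Then $\operatorname{vol}(g^{-1}N_0g)\ge p\operatorname{vol}(N_0)$, so $m\ge p$. Thus $\omega_p(\lambda_{\mathfrak p})\ll p^{-1/(2t)}$.

**Case 2: every active $P_H$ is the identity on $\mathcal A_\omega$.** We use the reflex norm, as in the theory of Shimura varieties.

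Let $H_\lambda$ be the product of the active factors, which may be trivial. Choose a $z$-extension $G'\to G$ with kernel $Z$. The classes lifting $\lambda$ form a torsor under the permutation module $X_*(Z)$. Since $H^1(E,X_*(Z))=0$, some lift $\lambda'$ is a class defined over $E$.

Put $\bar G=G'/H_\lambda$. The image of $\lambda'$ in $\bar G$ is central, so it is a single cocharacter $\bar\lambda$ defined over $E$. Composing with the norm gives a homomorphism
$$\nu:\operatorname{Res}_{E/\mathbb Q}\mathbb G_m\longrightarrow Z(\bar G)^\circ.$$

By (F4) and Lang's theorem, $\bar G(\mathbb A_f)=G'(\mathbb A_f)/H_\lambda(\mathbb A_f)$. The functions in $\mathcal A_\omega$ are $H_\lambda(\mathbb A_f)$-invariant, so we may regard them as functions on $\bar G(\mathbb A_f)$. Translation by the central elements $\nu(z)$, for $z\in\mathbb A_{E,f}^\times$, commutes with all left and right translations. It therefore acts on $\mathcal A_\omega$.

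An open subgroup of $\mathbb A_{E,f}^\times$ acts trivially. So does every totally positive $z\in E^\times$. Indeed, $\nu(z)$ lies in $\bar G(\mathbb R)^\circ$, so it lifts to $G'(\mathbb R)$, and hence to $G'(\mathbb Q)$ by (F4). The action thus factors through a narrow ray class group. Choose an eigenvector $\phi\in\mathcal A_\omega$, with character $\chi$.

A $\mathbb Q_p$-rational representative of $\lambda_{\mathfrak p}$ has a unique lift in the class $\lambda'_{\mathfrak p}$. By uniqueness this lift is $\mathbb Q_p$-rational. Its value at $p$ maps to $\nu(p_{\mathfrak p})$, where $p_{\mathfrak p}$ is the idele equal to $p$ at $\mathfrak p$ and $1$ elsewhere. This element is central, so
$$\mathsf T_{\lambda_{\mathfrak p}(p)}\phi(x)=\phi(x\nu(p_{\mathfrak p}))=\chi(\mathfrak p)\phi(x)$$
for all but finitely many $\mathfrak p$. ∎

### 2.6 Continuation and the order of the pole

Choose representatives $\lambda_1,\dots,\lambda_b$ of the Galois orbits in $\Lambda_1$. Write $d_j,\ell_j,\chi_j$ for the corresponding data. For $\Re s\ge a-\eta$ we have $|p^{\ell_j-d_js}|\le p^{-1+\eta d_j}$. After decreasing $\eta$, we find from (1), (F2) and Lemma 7 that
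$$E_p(s)=1+\sum_{j=1}^b\ \sum_{\mathfrak p\mid p,\ \deg\mathfrak p=1}\chi_j(\mathfrak p)p^{\ell_j-d_js}+O(p^{-1-\eta})$$
in this half-plane. Comparing Euler factors gives
$$F(\phi,s)=F_S(\phi,s)\,\Phi_\omega(s)\prod_{j:\,\chi_j\ne0}L^S(d_js-\ell_j,\chi_j).\tag{4}$$
Here $L^S$ is a Hecke $L$-function with the factors above $S$ removed. The function $\Phi_\omega$ is an Euler product that converges absolutely and is bounded for $\Re s\ge a-\eta$.

Now $d_ja-\ell_j=1$. By linearity, for every $\phi\in\mathcal A$ the series $F(\phi,s)$ continues past $\Re s=a$ with polynomial growth. Its only possible pole is at $a$, of order at most $b$.

For $\phi=1$ every $\chi_j$ is trivial. Also $\Phi_\omega(a)>0$, since it is an absolutely convergent product of positive factors. The sum $F_S(1,a)$ is nonempty because $G$ contains the scalars. So $F(1,s)$ has a pole of order exactly $b$.

It remains to exclude cancellation for $\phi_0$. Let $L_1,\dots,L_h$ represent the $G(\mathbb Q)$-orbits in $G(\mathbb A_f)L'$. Choose a positive integer $m$ with $mL'\subset L_i$ and $mL_i\subset L'$ for all $i$. Write each lattice counted by $F(1,s)$ as $M=gL_i$ with $g\in G(\mathbb Q)$, and put $M'=mgL'$. Then
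$$M'\in G(\mathbb Q)L',\qquad m^2M\subset M'\subset M.$$
So $M\mapsto M'$ has bounded fibres and changes indices by a bounded factor. Hence $F(1,\sigma)\ll F(\phi_0,\sigma)$ as $\sigma\downarrow a$, and $F(\phi_0,s)$ has a pole of order exactly $b$. Now (F6) proves Theorem 6, and with it Theorem 1. ∎

## 3. Proof of Corollary 2

Here $G=\operatorname{Res}_{K/\mathbb Q}\mathrm{GO}(V)^\circ$. Over $\overline{\mathbb Q}$ it is a product indexed by the embeddings of $K$. An element of $\Lambda_1$ is not a sum of two nonzero elements of $\Lambda$, so it is supported on one factor.

If $n=2k$, the weights of a dominant element of $\Lambda$ on that factor are $e/2\pm y_i$, with $e\in\mathbb Z$ and $e/2\ge y_1\ge\dots\ge y_{k-1}\ge|y_k|$. Thus
$$d=ke,\qquad\ell=\sum_i2(k-i)y_i\le\binom k2e.$$
The maximum of $(1+\ell)/d$ is $\bigl(1+\binom k2\bigr)/k$. It is attained exactly for $e=1$ and $y=(\frac12,\dots,\frac12,\pm\frac12)$. These two classes correspond to the two families of maximal isotropic subspaces, whose field of definition is $K(\sqrt\Delta)$. This gives $b$.

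If $n=2k+1$, the weights are $e$ and $e\pm y_i$, with integers $e\ge y_1\ge\dots\ge y_k\ge0$. Thus
$$d=ne,\qquad \ell=\sum_i(2k-2i+1)y_i\le k^2e.$$
The maximum is $(1+k^2)/n$. It is attained only for $e=y_1=\dots=y_k=1$, so $b=1$. ∎

**Example.** For general lattices $b$ is unbounded. Let $L=t_1\mathbb Z^2\perp\dots\perp t_k\mathbb Z^2$, with the $t_i$ algebraically independent. The multiplier of any $g\in\Gamma$ is algebraic, so $g$ multiplies each of the $k$ binary forms by that multiplier. Hence $G$ is the torus $\{z\in(\mathbb Q(i)^\times)^k:|z_1|=\dots=|z_k|\}$. The set $\Lambda_1$ has $2^k$ elements, paired by complex conjugation. Therefore $N_L(X)\sim cX^{1/k}(\log X)^{2^{k-1}-1}$.

## 4. Proof of Theorem 3

Write $B(x,y)=Q(x+y)-Q(x)-Q(y)$.

**The criterion.** If $h(L)=1$, the SSMs are exactly the locally similar sublattices. Hence
$$F_L(s)=\prod_{\mathfrak p}\mathcal E_{\mathfrak p}\bigl(N\mathfrak p^{-ns/2}\bigr),\qquad \mathcal E_{\mathfrak p}(T)=\sum_{e\ge0}c_eT^e,\tag{5}$$
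where $c_e$ counts the lattices $gL_{\mathfrak p}\subset L_{\mathfrak p}$ with $g$ a similitude whose multiplier has valuation $e$. So $f_L$ is multiplicative.

For the converse, let $m,m'$ be coprime. A submodule $N\subset L$ of index $mm'$ lies in a unique submodule $M$ of index $m$. So exactly $f_L(m)f_L(m')$ of the SSMs of index $mm'$ have this intermediate module similar to $L$. This is the supermultiplicativity observed in [BHM]. We construct a further SSM when $h(L)>1$.

Take $M$ locally similar but not similar to $L$. Scale it so that $M\subset L$, and put $m=[L:M]$.

Each $L_{\mathfrak p}$ is preserved by the reflection in a vector $x\in L_{\mathfrak p}$ for which $Q(x)$ has least valuation. Hence $M_{\mathfrak p}=g_{\mathfrak p}L_{\mathfrak p}$ with $g_{\mathfrak p}$ in the identity component $\mathrm{GO}(V)^\circ(K_{\mathfrak p})$.

Adjoint semisimple groups satisfy weak approximation [PR, §7.3]. By Hilbert's Theorem 90, so does $\mathrm{GO}(V)^\circ$, which is an extension of an adjoint group by $\mathbb G_m$. Choose $g\in\mathrm{GO}(V)$ with $gL_{\mathfrak p}=M_{\mathfrak p}$ for all $\mathfrak p\mid m$. After multiplying $g$ by an integer prime to $m$, we have $gL\subset M$, with index $m'$ prime to $m$. The intermediate module of $gL$ is $M$. Therefore $f_L(mm')>f_L(m)f_L(m')$.

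**Finiteness.** Over $\mathbb Q$, similar lattices of equal determinant are isometric. So $h(L)=1$ forces the genus of $L$ to have one class. By Watson's theorem, there are only finitely many such lattices with $n\ge3$ up to scaling, and all have $n\le10$. They are classified in [LK].

**The listed lattices have $h=1$.** They all have one-class genera [LK]. Let $M_p=g_pL_p$ for all $p$, and let $\mu_p$ be the multiplier of $g_p$. It suffices to show that $M$ is similar to a lattice in the genus of $L$.

For odd $n$, each $g_p$ is a scalar times an isometry, so a rational rescaling does this.

For even $n$, an element $c$ is a multiplier of $V_p$ exactly when the Hilbert symbol $(c,\Delta)_p$ is $1$; compare [CRS]. Choose $c\in\mathbb Q_{>0}$ such that $c/\mu_p$ is a unit for all $p$. Then $(c,\Delta)_v=1$ at infinity and at all primes unramified in $\mathbb Q(\sqrt\Delta)$. In our list $\Delta\in\{1,5,-7,-1,-3\}$ modulo squares, so at most one prime ramifies. By reciprocity and Hasse–Minkowski, $c$ is a global multiplier. We may therefore assume that all $\mu_p$ are units.

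Every unit multiplier of $V_p$ is attained by a similitude preserving $L_p$. For maximal lattices this follows from their uniqueness up to isometry [OM, 91:2]. For $\mathbb Z^6$, use multiplication by $\mathbb Z_p[i]^\times$. For $\mathbb Z^4$, $\mathbb Z^8$ and $D_8$, use quaternions with coordinates in $\mathbb Z_p$, since every unit is a sum of four squares. The other listed lattices of even rank are maximal even lattices. Thus $M$ is in the genus of $L$.

**The others have $h>1$.** For $n\ge9$, the lattice $E_8\perp\mathbb Z^{n-8}$ and its even sublattice give second classes in the genera of $\mathbb Z^n$ and $D_n$.

For $A_n$ with $n\ge8$, let $\rho$ be a root of $E_8$, and put $w=(2\rho,1,\dots,1)\in E_8\perp\mathbb Z^{n-7}$. This vector is primitive and characteristic, of norm $n+1$. So $w^\perp$ is even. Its discriminant group is cyclic of order $n+1$, with a generator of norm $n/(n+1)$ modulo $2$. The same is true of $A_n$, so the two lattices lie in one genus [Ni, Cor. 1.9.4]. But $w^\perp$ contains $E_7$, and $A_n$ does not. ∎

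## 5. Explicit series and constants

### 5.1 Local factors of maximal lattices

The following count is essentially due to Hina and Sugano [HS]; see also [BT]. We include a direct proof.

Work over a completion, writing $\mathfrak o,\mathfrak p$ for its valuation ring and maximal ideal, and $q$ for the size of the residue field. Let $L$ be maximal subject to $Q(L)\subset\mathfrak o$. By [OM, §§82, 91],
$$L=\bigoplus_{i=1}^r(\mathfrak ox_i\oplus\mathfrak oy_i)\perp L_0,\qquad L_j:=\{w\in V_0:Q(w)\in\mathfrak p^j\},$$
with mutually orthogonal hyperbolic pairs $x_i,y_i$ and $V_0$ anisotropic. Put $[L_0:L_1]=q^\alpha$ and $[L_1:L_2]=q^\beta$, so that $n=2r+\alpha+\beta$.

**Proposition 8.** *If $e$ is odd and $\alpha\ne\beta$, then $c_e=0$. Otherwise*
$$c_e=\sum_{e\ge\mu_1\ge\dots\ge\mu_r\ge0}\binom r\mu_{1/q}\ \prod_{i=1}^rq^{(r-i)\mu_i+\alpha\lfloor\mu_i/2\rfloor+\beta\lceil\mu_i/2\rceil},\tag{6}$$
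*where $\binom r\mu_{1/q}$ is the Gaussian multinomial coefficient of the multiplicities of the entries of $\mu$. If $\alpha=\beta$ and $X_i=q^{i(n-i-1)/2}T$, then*
$$\mathcal E_{\mathfrak p}(T)=\frac{\sum_{w\in S_r}q^{-\operatorname{inv}w}\prod_{i:\,w(i)>w(i+1)}X_i}{\prod_{i=0}^r(1-X_i)}.\tag{7}$$

*Proof.* By the classification of anisotropic spaces, a multiplier of odd valuation exists exactly when $V_0$ is zero, a scaled norm form of a ramified quadratic extension, or a quaternion norm form. These are the cases $\alpha=\beta$. When valuation $e$ occurs, $c_e$ counts all $\mathfrak p^e$-maximal lattices $M\subset L$, since these are mutually isometric.

Fix $A=M\cap\bigoplus\mathfrak ox_i$. After a change of basis, $A=\bigoplus\mathfrak p^{\mu_i}x_i$ with $\mu_1\ge\dots\ge\mu_r\ge0$. The number of sublattices $A$ of this type is
$$\binom r\mu_{1/q}\prod_{i<j}q^{\mu_i-\mu_j}.$$

The lattice $M$ has a Witt decomposition adapted to the span of the $x_i$. Thus $M=uM_A$, where
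$$M_A=A\oplus L_e\oplus\bigoplus_i\mathfrak p^{e-\mu_i}y_i$$
and $u$ belongs to the unipotent group of maps
$$x_i\mapsto x_i,\qquad w\mapsto w-\sum_jB(w,v_j)x_j\quad(w\in V_0),\qquad y_i\mapsto y_i+v_i+\sum_jt_{ij}x_j.$$
Here $v_i\in V_0$, $t_{ii}=-Q(v_i)$ and $t_{ij}+t_{ji}=-B(v_i,v_j)$. Haar measure is product measure in the $v_i$ and the $t_{ij}$ with $i<j$.

Anisotropy and Hensel's lemma give
$$2\operatorname{ord}B(v,w)\ge\operatorname{ord}Q(v)+\operatorname{ord}Q(w)\qquad(v,w\in V_0).\tag{8}$$
We read off necessary conditions from the $t_{ij}$ with $i\le j$. By (8), they imply the conditions on all other coefficients. The result is:

* $uM_A\subset L$ if and only if $\mu_1\le e$, $v_i\in L_{\mu_i-e}$, and $t_{ij}\in\mathfrak p^{\mu_i-e}$ for $i<j$.
* $uM_A=M_A$ if and only if $v_i\in L_{2\mu_i-e}$, and $t_{ij}\in\mathfrak p^{\mu_i+\mu_j-e}$ for $i<j$.

The number of $M$ belonging to $A$ is the ratio of the two volumes,
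$$\prod_{i<j}q^{\mu_j}\prod_i[L_{\mu_i-e}:L_{2\mu_i-e}].$$
This proves (6).

For (7), use MacMahon's identity: $\binom r\mu_{1/q}$ is the sum of $q^{-\operatorname{inv}w}$ over the permutations whose descents lie in $\{i:\mu_i>\mu_{i+1}\}$. Then sum geometric series in $e-\mu_1,\ \mu_1-\mu_2,\dots,\ \mu_r$. ∎

### 5.2 Root lattices

Take $Q(x)=x\cdot x/2$. The root lattices in Theorem 3 other than $A_7$ and $D_8$ are maximal, so (5) and (6) give their series.

The form $Q$ on $L/pL$ is a sum of $r$ hyperbolic planes, an anisotropic form of dimension $\alpha$, and a zero form of dimension $\beta$. Reducing the Cartan matrices gives:

| case | $(\alpha,\beta)$ |
|---|---|
| $n$ even, $p\nmid\det L$, $\Delta\in\mathbb Q_p^{\times2}$ | $(0,0)$ |
| $n$ even, $p\nmid\det L$, $\Delta\notin\mathbb Q_p^{\times2}$ | $(2,0)$ |
| $n$ odd, $p\nmid\frac12\det L$ | $(1,0)$ |
| $(L,p)=(A_4,5),(A_6,7),(D_6,2),(E_6,3)$ | $(1,1)$ |
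| $(A_3,2),(A_5,3),(D_5,2)$ | $(2,1)$ |
| $(D_4,2)$ | $(2,2)$ |
| $(D_7,2)$ | $(0,1)$ |

For example,
$$F_{E_8}(s)=1+270\cdot2^{-4s}+2240\cdot3^{-4s}+36766\cdot4^{-4s}+\cdots.$$

Moreover $F_{\mathbb Z^n}=F_{D_n}$ whenever $4\nmid n$. Indeed, $D_n$ is the even sublattice of $\mathbb Z^n$, and $\mathbb Z^n=\{x\in D_n^*:x\cdot x\in\mathbb Z\}$. So $g\mathbb Z^n\mapsto gD_n$ is a bijection of orbits. Clearly $g\mathbb Z^n\subset\mathbb Z^n$ implies $gD_n\subset D_n$. The converse needs checking only at $2$. There, with $L=D_n\otimes\mathbb Z_2$ and $gL=uM_A\subset L$, we have
$$\mathbb Z_2^n=L+L_{-1},\qquad g\mathbb Z_2^n=u(M_A+L_{e-1}).$$
By (8), $B(L_{e-1},v_j)\subset\mathbb Z_2$, which gives the inclusion.

### 5.3 Even unimodular lattices

**Corollary 9.** *Let $L$ be even unimodular of rank $n=2k$. Let $\mathfrak m_n=\sum_M|\mathrm O(M)|^{-1}$ be the mass of its genus, and let $\mathcal E_p$ be given by (7) with $r=k$ and $q=p$. Then*
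$$N_L(X)=\frac1{\mathfrak m_n|\mathrm O(L)|}\operatorname*{Res}_{s=a}\Bigl(\frac{X^s}s\prod_p\mathcal E_p(p^{-ks})\Bigr)+O(X^{a-\delta}).$$

For the Leech lattice the main term has order $X^{67/12}\log X$.

*Proof.* Use §2 with $L'=L$. The only simple factor is $H=\operatorname{Spin}(V)$, and it is active for both elements of $\Lambda_1$.

All positive rationals occur as global multipliers and as global spinor norms [OM, 101:8]. All local units occur in both roles on the stabiliser of $L_p$, since $L_p$ is a sum of hyperbolic planes. Hence $G(\mathbb A_f)=G(\mathbb Q)\,\iota H(\mathbb A_f)\,U$. So $P_H$ projects $\mathcal A$ onto the constants.

Let $\phi$ be the indicator of the lattices similar to $L$. The class of $M$ in $\mathcal C$ has measure proportional to $1/|\mathrm{SO}(M)|$, so $P_H\phi=1/(\mathfrak m_n|\mathrm O(L)|)$. By Case 1 of Lemma 7 and (4), $F(\phi-P_H\phi,s)$ is holomorphic at $a$. Finally $F(1,s)=\prod_p\mathcal E_p(p^{-ks})$, and (F6) applies. ∎

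## 6. Proof of Theorem 4

We use standard facts about quaternion orders from [Vo]. The similitudes of the norm form are $z\mapsto xzy$ and $z\mapsto x\bar zy$. Since $\overline{\mathcal O}=\mathcal O$, the SSMs are the lattices $x\mathcal Oy\subset\mathcal O$. The two-sided fractional ideals form an abelian group, and each is fixed by quaternion conjugation.

Call a right ideal $x\mathfrak A$, or a left ideal $\mathfrak Ax$, *admissible of class* $[\mathfrak A]\in C$. The class is well defined, since $x\mathfrak A=x'\mathfrak A'$ gives $\mathfrak A'\mathfrak A^{-1}=x'^{-1}x\mathcal O$.

Call a right ideal $I$ *primitive* if $\mathcal OI=\mathcal O$. Every integral right ideal $I$ factors uniquely as a primitive ideal times a two-sided integral ideal, the latter being $\mathcal OI$. Indices multiply in these products. So the $\omega$-weighted series of primitive admissible right ideals is $\zeta_\omega/Z_\omega$. By conjugation, the weighted series of integral admissible left ideals is $\zeta_\omega$.

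Consider pairs $(I,J)$ with $I$ a primitive admissible right ideal, $J$ an integral admissible left ideal, and the two classes inverse to each other. We claim that $(I,J)\mapsto IJ$ is a bijection onto the SSMs. This extends the canonical form of [BM].

First, if $I=x\mathfrak A$, $J=\mathfrak By$ and $\mathfrak{AB}=z\mathcal O$, then $IJ=xz\mathcal Oy$ is an SSM.

Second, given an SSM $M=x\mathcal Oy$, put
$$\mathfrak A=(\mathcal Ox\mathcal O)^{-1},\qquad I=x\mathfrak A,\qquad J=\mathfrak A^{-1}y.$$
Then $IJ=M$, $\mathcal OI=\mathcal O$ and $J=\mathcal OM\subset\mathcal O$.

Third, any such pair is recovered from $M=IJ$ by $J=\mathcal OM$ and $I=MJ^{-1}$.

This proves the claim. Since $[\mathcal O:IJ]=[\mathcal O:I][\mathcal O:J]$, orthogonality of characters gives the formula for $F_{\mathcal O}$.

Now let $K=\mathbb Q$. The ideals of class $[\mathfrak A]$ contribute to $\zeta_\omega$ the Epstein series
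$$\frac{\omega(\mathfrak A)}{|\mathcal O^\times|}\sum_{0\ne x\in\mathfrak A^{-1}}(\operatorname{nrd}x\,\operatorname{nrd}\mathfrak A)^{-2s}.$$
The rescaled lattice has covolume $D/4$, and the unit ball has volume $\pi^2/2$. So the residue at $1$ is $2\pi^2\omega(\mathfrak A)/(D|\mathcal O^\times|)$. Summing over classes, only $\omega=1$ leaves a pole. Each $Z_\omega$ is an Euler product that is nonzero at $1$, and
$$Z_1(s)=\zeta(4s)\prod_{p\mid D}(1+p^{-2s}).$$
The stated constant is therefore $\lim_{s\to1}(s-1)^2F_{\mathcal O}(s)$, which is the leading coefficient of $P$. ∎

## 7. Proof of Theorem 5

Let $\mathfrak o=\mathbb Z[\tau]$, $\mathcal M=\mathbb J[\tau]$ and $\mathcal L=\mathfrak o^4$. Both orders agree with $\mathbb I$ away from $2$.

At $2$, the order $\mathcal M$ is the unramified quadratic base change of $\mathbb J_2$. So it is the order of matrices $\left(\begin{smallmatrix}\mathfrak o_2&\mathfrak o_2\\2\mathfrak o_2&\mathfrak o_2\end{smallmatrix}\right)$. Its radical is generated by $\varpi=1+\mathbf i$, and its normaliser is $\varpi^{\mathbb Z}\mathcal M_2^\times$. Write $[x]$ for the residue of $x$ in $\mathcal M/\varpi\mathcal M=\mathbb F_4\times\mathbb F_4$. Conjugation by $\varpi$ exchanges the two factors. The order $\mathcal L=\mathfrak o+\varpi\mathcal M$ is the preimage of the diagonal.

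The lattice $\varpi\mathcal M$ consists of the elements of $\mathcal L$ of even norm, and $\mathcal M$ is its Euclidean dual. So, locally and globally, a similitude fixing $\mathcal L$ fixes $\mathcal M$. The stabiliser of $\mathcal M$ permutes the three non-isotropic lines of $\mathbb F_4^2$. Their preimages are the lattices $\theta\mathcal L$ with $\theta\in\{1,t,t^2\}$, where $t=(1+\mathbf i+\mathbf j+\mathbf k)/2$.

**Class numbers.** Eichler's mass formula gives $\mathcal M$ the mass $(4+1)/60=1/12$. The group $\mathcal M^\times/\mathfrak o^\times$ is a proper subgroup of the icosahedral rotation group containing the tetrahedral one, so it has order $12$. Hence $\mathcal M$ has class number one. Every adelic translate $x\mathcal My$ is therefore a global one, so $h(\mathcal M)=1$. The preceding paragraph then gives $h(\mathcal L)=1$.

By (5), it remains to find the factors at $2$. From now on everything is completed at $2$.

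**The factor for $\mathcal M$.** Call $x\in\mathcal M$ primitive if $[x]\ne0$. Every lattice similar to $\mathcal M$ has the form $x\mathcal M\varpi^jy$, with $x,y$ primitive and $j\in\mathbb Z$. By the description of the normaliser, it determines $x\mathcal M$, $\mathcal My$ and $j$.

The residue of a primitive nonunit lies on one of the two axes. For each axis there are $4^m$ ideals $x\mathcal M$ with $\operatorname{ord}\operatorname{nrd}x=m\ge1$. For the first axis they are generated by $\left(\begin{smallmatrix}1&0\\c&2^m\end{smallmatrix}\right)$ with $c\in2\mathfrak o/2^{m+1}\mathfrak o$. The same count holds for left ideals. Put $u=4T/(1-4T)$. The pairs $(x\mathcal M,\mathcal My)$ then have generating function $(1+2u)^2$.

Write $y_j=\varpi^jy\varpi^{-j}$. For fixed $j$, the pairs with $[x][y_j]=0$ have generating function $2u^2$. For these pairs, $[x][y_{j+1}]$ is a nonzero point of an axis.

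The lattice $x\mathcal M\varpi^jy$ contains $xy_j\varpi^j$ and $xy_{j+1}\varpi^{j+1}$. So it lies in $\mathcal M$ exactly when $j\ge0$, or $j=-1$ and $[x][y_{-1}]=0$. Thus
$$\mathcal E^{\mathcal M}_2(T)=\frac{(1+2u)^2}{1-T}+\frac{2u^2}T=\frac{1+40T-16T^2}{(1-T)(1-4T)^2}.$$

**The factor for $\mathcal L$.** Each lattice above corresponds to three lattices $x\theta\mathcal L\varpi^jy$. We decide which lie in $\mathcal L$.

* If $j\ge1$, all three do.
* If $j=0$, the condition is that $[x\theta y]$ be diagonal. It holds for one $\theta$ if $x$ and $y$ are units, for all three if $[x][y]=0$, and for none otherwise.
* If $j\le-1$, none does. Containment would force $[x][y_j]=0$. Then $[x\theta y_{j+1}]$ is a nonzero point of an axis, so $x\theta y_{j+1}\varpi^{j+1}\notin\mathcal L$.

Hence
$$\mathcal E^{\mathcal L}_2(T)=1+6u^2+\frac{3T(1+2u)^2}{1-T}=\frac{1-6T+144T^2-64T^3}{(1-T)(1-4T)^2}.$$
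By (7), the factor of $\mathbb I$ at $2$ is $(1+T)/\bigl((1-T)(1-4T)^2\bigr)$. Dividing by it proves both formulas. ∎
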